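\documentclass{article}
\usepackage{latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{algo}{Algorithm}

\begin{document}

\begin{center}
{\Large\bf Detecting induced subdivisions\\ of planar and non-planar graphs}

\vspace{1em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small {\bf Abstract.} For a fixed graph $H$, we consider the problem of deciding whether a graph contains a subdivision of $H$ as an induced subgraph. Aboulker, Bonnet, Picavet and Trotignon conjectured that, for $H$ of maximum degree at most $3$, this problem is polynomial exactly when $H$ is planar. We prove one half of this conjecture and refute the other. The problem is NP-complete for every non-planar graph $H$, whatever its degrees, and in particular for $K_{3,3}$. It is also NP-complete for a subdivision of $K_4$ with eight vertices and for a tree of maximum degree $3$ with fourteen vertices. More generally, we determine its complexity for all $2$-connected graphs of girth at least $5$, and for all $3$-connected graphs but eight.
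\end{quote}

\section{Introduction}

A \emph{subdivision} of a graph $H$ is obtained by replacing the edges of $H$ with internally disjoint paths of length at least one. We call $\Pi_H$ the problem of deciding whether an input graph has an induced subgraph that is a subdivision of $H$. This problem is clearly in NP. All graphs are finite and simple. A graph is \emph{subcubic} if its maximum degree is at most $3$, and a \emph{branch vertex} is a vertex of degree at least $3$.

Bienstock \cite{bien} showed that it is NP-complete to decide whether two given vertices lie on a chordless cycle. Maffray and Trotignon \cite{MT} used his construction to prove that detecting a prism, or the line-graph of a proper subdivision of $K_4$, is NP-complete. L\'ev\^eque, Lin, Maffray and Trotignon \cite{LLMT} then began a systematic study of $\Pi_H$, and found several NP-complete cases, among them $H=K_5$. On the other hand, $\Pi_H$ is polynomial when $H$ is $K_{2,3}$ \cite{CS}, the net \cite{CST}, $K_4$ \cite{Le}, or a disjoint union of triangles \cite{NSS}. These graphs are subcubic, and it was asked in \cite{CST,Le} whether any subcubic graph gives a hard problem. Aboulker, Bonnet, Picavet and Trotignon \cite{ABPT} constructed one. Their graph is not planar, and they proposed planarity as the dividing line (assuming P $\neq$ NP).

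\begin{conjecture}[Aboulker, Bonnet, Picavet and Trotignon \cite{ABPT}]\label{conj}
For a subcubic graph $H$, problem $\Pi_H$ is polynomial if and only if $H$ is planar.
\end{conjecture}

Recent work on related questions about induced minors can be found in \cite{CMPR,EMPT}. Our first result is the ``only if'' part of the conjecture, with no condition on the degrees. To our knowledge even the case $H=K_{3,3}$ was open.

\begin{theorem}\label{thm:nonplanar}
Problem $\Pi_H$ is NP-complete for every non-planar graph $H$.
\end{theorem}

The ``if'' part is false. Let us call \emph{theta} any graph formed by three internally disjoint paths with the same two ends; one of the paths may be an edge.

\begin{theorem}\label{thm:girth}
Let $H$ be a $2$-connected graph of girth at least $5$. Then $\Pi_H$ is polynomial if $H$ is a cycle or a theta, and is NP-complete otherwise.
\end{theorem}

For example, subdivide once each edge of a $4$-cycle of $K_4$. The result is a planar subcubic graph with eight vertices and girth $5$, so it is a counterexample to Conjecture~\ref{conj}. There are counterexamples even among trees. Let $T_{14}$ be the tree obtained from $K_2$ by attaching two new leaves to each leaf, and then doing so a second time.

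\begin{theorem}\label{thm:tree}
Problem $\Pi_{T_{14}}$ is NP-complete.
\end{theorem}

Finally, Le's algorithm for $K_4$ can have very few analogues.

\begin{theorem}\label{thm:3conn}
Let $H$ be a $3$-connected graph. Then $\Pi_H$ is NP-complete, except possibly when $H$ is planar, cubic and has at most ten vertices.
\end{theorem}

We follow the method of \cite[Section~8]{MT}. There, a formula is encoded by two paths that must have no edge between them, and the encoding is kept triangle-free. The triangles of a prism are then grafted on it, so a prism can appear only in the intended way. For $\Pi_H$ it is less clear what the encoding should be deprived of, since it cannot do without vertices of degree $3$. We give two answers. In Section~\ref{sec:nonplanar}, every induced subgraph of small degree of the encoding is planar. This strengthens the idea of \cite{ABPT}, where a planar version of {\sc Satisfiability} is encoded in a string graph. In Section~\ref{sec:girth}, many parallel paths are synchronized by complete bipartite graphs, and in a subgraph of large girth any misuse of one of these creates a cutvertex. The synchronization extends Bienstock's, and the layout recalls the graphs of Pohoata \cite{Poh} and Davies \cite{Dav}.

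Section~\ref{sec:known} collects the results that we quote. Section~\ref{sec:theta} treats the polynomial cases, and Sections~\ref{sec:nonplanar}--\ref{sec:3conn} the NP-complete ones.

\section{Known results}\label{sec:known}

We need one algorithm and two NP-complete problems.

\begin{theorem}[Chudnovsky and Seymour \cite{CS}]\label{thm:3tree}
One can decide in time $O(|V(G)|^4)$ whether a graph $G$ has an induced tree that contains three given vertices.
\end{theorem}

Say that a formula with variables $x_1,\ldots,x_n$ and clauses $C_1,\ldots,C_m$ is \emph{linked} if the union of its variable-clause incidence graph with the cycle $x_1\cdots x_nC_1\cdots C_mx_1$ is planar. In that case we can place $x_1,\ldots,x_n,C_1,\ldots,C_m$ in this order on a horizontal line, and draw each occurrence of a variable in a clause as an \emph{arc} above or below the line, with no two arcs crossing.

\begin{theorem}[Pilz \cite{Pilz}]\label{thm:pilz}
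{\sc Satisfiability} is NP-complete for linked formulas with at most three literals per clause, the cycle being given.
\end{theorem}

\begin{theorem}[L\'ev\^eque, Lin, Maffray and Trotignon \cite{LLMT}]\label{thm:llmt}
Given a subcubic graph and two non-adjacent vertices $x,y$ of degree $2$, it is NP-complete to decide whether a chordless cycle contains $x$ and $y$.
\end{theorem}

Two paths are \emph{anticomplete} if they are disjoint and no edge joins them. A graph $J$ with four distinct \emph{terminals} $s,s',t,t'$ is \emph{passable} if it has two anticomplete paths, each from $\{s,s'\}$ to $\{t,t'\}$. In Theorem~\ref{thm:llmt}, subdivide the four edges at $x$ and $y$, and then delete $x$ and $y$. We see that passability is NP-complete for subcubic graphs whose terminals have degree $1$.

\section{Cycles and thetas}\label{sec:theta}

The polynomial cases of Theorem~\ref{thm:girth} are routine, and we include them for completeness. To find a chordless cycle of length at least $\ell\ge5$, try every chordless path on $\ell-1$ vertices. Delete its interior vertices and all their neighbours outside the path, and test whether its ends are still connected.

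For thetas we adapt the algorithm of \cite{CS} for $K_{2,3}$. Let $H$ be a theta whose paths have lengths $\ell_1,\ell_2,\ell_3$. A \emph{frame} in $G$ consists of three paths $P_1,P_2,P_3$, where $P_i$ has length $\ell_i$ and goes from a common vertex $a$ to a vertex $y_i$. The $y_i$'s need not be distinct. With $S=\bigcup_i V(P_i\setminus y_i)$, we require that the paths $P_i\setminus y_i$ pairwise share only $a$, that no $y_i$ is in $S$, and that every edge between $S$ and $S\cup\{y_1,y_2,y_3\}$ belongs to some $P_i$.

\begin{quote}
\begin{algo} {\sc (Detection of an induced subdivision of a theta $H$)} \rm

\emph{Input:} A graph $G$.

\emph{Output:} The answer to $\Pi_H$ for $G$.

\emph{Method:} For every frame, delete $S$ and all neighbours of $S$ other than $y_1,y_2,y_3$, and test whether an induced tree of the remaining graph contains $y_1,y_2,y_3$. Answer yes if and only if some test succeeds.

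\emph{Complexity:} $O(|V(G)|^{|V(H)|+6})$.
\end{algo}
\end{quote}

\emph{Proof of correctness.} In an induced subdivision $W$ of $H$, initial segments of the three paths form a frame, and $W\setminus S$ is a suitable tree. Conversely, suppose a test succeeds, and take a minimal such tree. It consists of three paths, possibly of length $0$, from one vertex to $y_1,y_2,y_3$. Together with $S$ it induces a theta whose paths have lengths at least $\ell_1,\ell_2,\ell_3$. A frame is specified by $|V(H)|+2$ vertices, so Theorem~\ref{thm:3tree} gives the complexity. $\Box$

\section{Non-planar graphs}\label{sec:nonplanar}

We begin with a way to hide crossings from the subgraphs of small degree. Fix an integer $\Delta$. Let $J_0$ be a graph drawn in a rectangle, some of whose edges are called \emph{rays}. Suppose that every crossing involves one ray and one edge that is not a ray, the \emph{crossed edge}. Suppose also that every crossing has an \emph{owner}, which is an end of the ray and not of the crossed edge, and that along a ray from $x$ to $y$ the crossings owned by $x$ precede those owned by $y$.

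At each crossing, subdivide the crossed edge with $\Delta+1$ consecutive new vertices and join them all to the owner. These vertices form a \emph{gate} of the owner. The rays are kept. We call the resulting graph the \emph{thickening} of $J_0$.

\begin{lemma}\label{lem:gate}
Let $W$ be an induced subgraph of the thickening of $J_0$, of maximum degree at most $\Delta$. Then $W$ can be drawn in the rectangle without crossings and without moving the vertices of $J_0$.
\end{lemma}
\emph{Proof.} The edges that are not rays, now subdivided, are drawn as before. Consider a ray $e$ and an end $x$ of $e$ that lies in $W$. Since $x$ has degree at most $\Delta$, each gate of $x$ has a vertex that is not in $W$, and this leaves a gap in the crossed edge. Take the edges of $W$ from $x$ to its gates along $e$, and $e$ itself if it is in $W$. Draw them as a narrow bundle that follows $e$. At each gate, the edges that end there leave the bundle on its two sides, and the others pass through the gap. If $e$ is in $W$, then this is done from both ends, and the two halves of $e$ are joined between the last gate of one end and the last gate of the other. No crossing remains. $\Box$

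\begin{lemma}\label{lem:J}
Given a linked formula $\varphi$, one can build in polynomial time a graph $J$ with terminals $s,s',t,t'$ such that:
\begin{enumerate}
\item if $\varphi$ is satisfiable, then $J$ has anticomplete chordless paths from $s$ to $t$ and from $s'$ to $t'$;
\item if $J$ is passable, then $\varphi$ is satisfiable;
\item every induced subgraph of $J$ of maximum degree at most $\Delta$ can be drawn without crossings in a rectangle, with $s,s',t,t'$ (when present) at the top left, bottom left, top right and bottom right corners.
\end{enumerate}
\end{lemma}
\emph{Proof.} We draw a graph $J_0$ along the horizontal line that carries $\varphi$.

A \emph{square} is a cycle $p$-$q$-$q'$-$p'$-$p$ whose vertices are placed on a vertical line in the order $p,q,q',p'$ from the top. Each of $q,q'$ will receive exactly one edge from the left. The edge $pp'$ is a ray, drawn just to the left of the square. It crosses the edge that enters $q$, with owner $p$, and the edge that enters $q'$, with owner $p'$. A square has two pairs of non-adjacent vertices, which we call its \emph{states}: the \emph{high} state $(p,q')$ and the \emph{low} state $(q,p')$.

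A square $p,q,q',p'$ is joined to the next square $\hat p,\hat q,\hat q',\hat p'$ on its right by a \emph{cell} of one of four kinds. To \emph{mirror} means to reflect in the horizontal line, exchanging primed and unprimed names.
\begin{itemize}
\item A \emph{free cell} consists of a new vertex adjacent to $p,q,\hat p,\hat q$, and the mirror image of this.
\item A \emph{twist cell} consists of a new vertex $a$, the edges $pa$, $a\hat q$, $q\hat p$, and the mirror image of this. The edge $pa$ is a ray that crosses $q\hat p$, with owner $p$.
\item An \emph{upper cell} consists of the edges $p\hat p$, $q\hat q$, $q'\hat q'$, $p'\hat p'$ and a ray $q'v$, where $v$ is a vertex defined below. The ray rises from $q'$. It crosses $q\hat q$, with owner $q'$, and then $p\hat p$, with owner $v$.
\item A \emph{lower cell} is the mirror image of an upper cell.
\end{itemize}

For each variable $x_i$ make a row of squares. The row has an upper cell for each arc that leaves $x_i$ above the line, in the left-to-right order of these arcs, and likewise a lower cell for each arc below. In the first square of the row, high stands for $x_i=1$ and low for $x_i=0$. These meanings are kept across upper and lower cells, and exchanged across twist cells. We insert twist cells where needed, so that the literal of an upper cell is true in the low state and the literal of a lower cell is true in the high state. Consecutive rows are joined by free cells. Join $s$ to $p,q$ and $s'$ to $p',q'$ in the very first square.

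The \emph{clause part} lies to the right of all squares. It has vertices $c_0,\ldots,c_m$ above the line and $c'_0,\ldots,c'_m$ below it. Join $c_0$ to $p,q$ and $c'_0$ to $p',q'$ in the last square, and put $t=c_m$, $t'=c'_m$. For each clause $C_j$ add paths $c_{j-1}$-$z_j$-$c_j$ and $c'_{j-1}$-$z'_j$-$c'_j$, and the edge $z_jz'_j$. For the arcs that reach $C_j$ from above, take \emph{literal vertices} $v_1,\ldots,v_r$, placed from left to right in the order of the arcs. Add the paths $c_{j-1}$-$v_k$-$c_j$, drawn above $z_j$, each one below the preceding one. Vertex $v_k$ is the vertex $v$ of the upper cell of its arc. Its ray rises from $v_k$ across the edges $v_{k-1}c_j,\ldots,v_1c_j$, with owner $v_k$, and follows the arc to that cell. The arcs below the line are treated in the mirror way.

Let $J$ be the thickening of $J_0$. Item 3 follows from Lemma~\ref{lem:gate}.

Suppose that $\varphi$ is satisfiable. In each square select the state given by a satisfying assignment. For each clause $C_j$ select the vertex of one true literal, and whichever of $z_j,z'_j$ is on the other side of the line. These choices determine a path of $J_0$ from $s$ to $t$ above the line and a path from $s'$ to $t'$ below it. They are chordless and anticomplete, because the other end of the ray at a selected literal vertex is not selected. Moreover, no vertex of these paths owns a crossing on an edge of these paths. Indeed, a vertex of a square owns crossings only on edges incident with its neighbours in the square. A literal vertex owns crossings only on edges incident with other literal vertices of its clause, and on one edge that is used only when its literal is false. So the paths remain chordless and anticomplete in $J$, and item 1 holds.

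Now let $P,Q$ be anticomplete paths of $J$ from $s,s'$ respectively to $\{t,t'\}$. A vertex with a neighbour on both paths lies on neither. Call \emph{key} the vertices of the squares and of the clause part (including its gates).

\begin{claim}\label{clm:lock}
The first key vertices along each of $P,Q$ are one vertex of each square, in order. In each square, the vertices of $P$ and $Q$, in this order, form a state. The state changes across a twist cell and is kept across an upper or lower cell. If an upper cell is high or a lower cell is low, then its literal vertex is on neither path.
\end{claim}
\emph{Proof.} We argue from left to right. The first key vertex of $P$ is $p$ or $q$ in the first square, and that of $Q$ is $p'$ or $q'$. They are not adjacent, so they form a state.

Suppose that the claim holds up to a square $\Sigma$, and let $y,y'$ be the next key vertices of $P,Q$. In $\Sigma$ and in every earlier square, the two vertices outside the state have a neighbour on both paths. So $y,y'$ are in none of these squares. Neither of them is reached through the cell to the left of $\Sigma$. Indeed, the only other key vertex that can be reached in this way is the literal vertex of an upper cell, from $p$, or of a lower cell, from $p'$; and if $p$ (respectively $p'$) is used, that literal vertex is on neither path by the induction hypothesis.

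So $y,y'$ are reached through the cell to the right of $\Sigma$. The table lists the key vertices outside $\Sigma$ that can be reached through this cell from each vertex of $\Sigma$, without passing through another key vertex.
\begin{center}
\begin{tabular}{l|c|c|c|c|}
 & from $p$ & from $q$ & from $q'$ & from $p'$\\ \hline
\rule{0ex}{3ex}free & $\hat p,\hat q$ & $\hat p,\hat q$ & $\hat p',\hat q'$ & $\hat p',\hat q'$\\
twist & $\hat p,\hat q$ & $\hat p$ & $\hat p'$ & $\hat p',\hat q'$\\
upper & $\hat p,v$ & $\hat p,\hat q$ & $\hat p,\hat q,\hat p',\hat q',v$ & $\hat p'$\\ \hline
\end{tabular}
\end{center}
Recall that $y,y'$ are distinct and not adjacent. In a free cell they therefore form a state. In a twist cell, the high state forces $y'=\hat p'$ and so $y=\hat q$, while the low state forces $y=\hat p$ and so $y'=\hat q'$. In an upper cell, the low state forces $y'=\hat p'$ and so $y=\hat q$. If the upper cell is high, then $v\notin P$ because $v$ is adjacent to $q'$. So $y=\hat p$, and $P$ runs through the gate of $v$ on $p\hat p$. Hence $v$ is on neither path, and $y'=\hat q'$. Lower cells are symmetric. $\Box$

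By the claim, the states in each row give a well-defined value to its variable, and every literal vertex on $P\cup Q$ corresponds to a true literal. The same argument shows that after the last square $P$ goes to $c_0$ and $Q$ to $c'_0$. From then on they use no vertex of a square. A component of non-key vertices has at most one neighbour in the clause part, so both paths stay in the clause part. For each $j$, each path must then contain $z_j$, $z'_j$ or a literal vertex of $C_j$. Since $z_jz'_j$ is an edge, one of them contains a literal vertex of $C_j$. So $\varphi$ is satisfied, and item 2 holds. $\Box$

Let $H$ be fixed and let $J$ be any graph with four terminals. A \emph{cable} of $J$ is a sequence of $|V(H)|+1$ copies of $J$, where $t$ and $t'$ in each copy are joined to $s$ and $s'$, respectively, in the next. The terminals of the cable are $s,s'$ of the first copy and $t,t'$ of the last. Whenever we insert a cable in a graph, each of these four vertices gets one neighbour outside the cable, and no other edge is added at the cable.

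\begin{lemma}\label{lem:cable}
Suppose that a cable of $J$ is inserted in $G$, that $J$ is not passable, and that $W$ is an induced subdivision of $H$ in $G$. Then, for some copy of $J$ in the cable, the part of $W$ in that copy is empty, or is one path between two terminals, or consists of a path from $s$ to $s'$ and a path from $t$ to $t'$.
\end{lemma}
\emph{Proof.} Some copy contains none of the vertices of $W$ that correspond to $V(H)$. In this copy every vertex of $W$ has degree $2$ in $W$, and there is no cycle of $W$. So $W$ meets the copy in pairwise anticomplete paths, each between two distinct terminals. As $J$ is not passable, the lemma follows. $\Box$

\medskip
\emph{Proof of Theorem~\ref{thm:nonplanar}.} Let $\Delta$ be the maximum degree of $H$. Fix a drawing of $H$ in the plane with finitely many crossings, each between two distinct edges. Around each crossing take a small rectangle, so that one edge $e$ goes from its top left to its bottom right corner, and the other edge $e'$ joins the two remaining corners. Given a linked formula $\varphi$, let $J$ be as in Lemma~\ref{lem:J}. Replace the contents of each rectangle with a cable of $J$. The loose ends of $e$ are attached to $s$ and $t$, and those of $e'$ to $s'$ and $t'$, with $s,s'$ on the left. Call this graph $G$.

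If $\varphi$ is satisfiable, then keeping the two paths of item 1 in every copy of $J$ gives an induced subdivision of $H$.

Suppose that $\varphi$ is not satisfiable and that $G$ contains an induced subdivision $W$ of $H$. By item 2, Lemma~\ref{lem:cable} selects a copy in each cable. Draw the part of $W$ in each earlier copy as in item 3, and the part in each later copy as in item 3 but upside down. The terminals of the cable are then at the required corners. In the selected copy we have to draw at most one path, or else one path between the two left corners and one between the two right corners. This needs no crossing. So $W$ is planar, a contradiction. The result follows from Theorem~\ref{thm:pilz}. $\Box$

\section{Graphs of girth at least five}\label{sec:girth}

Let $H$ be any graph. Let $\varphi$ be an instance of {\sc $3$-Satisfiability} with variables $x_1,\ldots,x_n$ and clauses $C_1,\ldots,C_m$. Repeating a clause if necessary, we assume that $m$ is even. We build a graph $G_\varphi$ of polynomial size.

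A \emph{column} has vertices $z_0,\ldots,z_n$, called \emph{joints}; $z_0$ is its \emph{top} and $z_n$ its \emph{bottom}. For each $i=1,\ldots,n$ it has two paths on four vertices, the \emph{true rung} and the \emph{false rung} of level $i$. The first vertex of each is adjacent to $z_{i-1}$ and the last to $z_i$. In a \emph{column for the literal} $x_i$ the false rung of level $i$ is deleted. In a column for $\overline{x}_i$ the true rung of level $i$ is deleted.

Start with the vertices of $H$ and no edge. For each edge $hh'$ of $H$ add a \emph{chain}, as follows. Take one new column for each literal of each clause. Distribute their ends among sets $Z_0,\ldots,Z_m$, so that a column of $C_j$ has one end in $Z_{j-1}$ and the other in $Z_j$, its top being in the set of even index. Add $h$ to $Z_0$ and $h'$ to $Z_m$, and make each $Z_j$ a clique.

Let $T_i$ be the set of vertices of all true rungs of level $i$, over all chains, and define $F_i$ likewise for the false rungs. To finish the construction, add all edges between $T_i$ and $F_i$, for every $i$.

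The set $T_i\cup F_i$ is \emph{layer} $i$. The vertices of $H$, the joints $z_0,\ldots,z_{i-1}$ and the earlier layers are \emph{above} layer $i$. The other vertices outside the layer are \emph{below} it. Given an induced subgraph $W$ of $G_\varphi$, say that layer $i$ is \emph{mixed} if $W$ meets both $T_i$ and $F_i$.

\begin{lemma}\label{lem:yes}
If $\varphi$ is satisfiable, then $G_\varphi$ contains an induced subdivision of $H$.
\end{lemma}
\emph{Proof.} Take a satisfying assignment and keep $V(H)$. In each chain and for each clause, choose the column of one true literal. Keep its joints and its rungs that agree with the assignment. Each clique $Z_j$ keeps exactly two vertices and no layer is mixed. So each chain yields a path between its two vertices of $H$, and there is no other edge. $\Box$

\begin{lemma}\label{lem:path}
Let $W$ be an induced subgraph of $G_\varphi$. If two distinct vertices of $H$ are joined by a path of $W$ that has no edge inside a mixed layer, then $\varphi$ is satisfiable.
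\end{lemma}
\emph{Proof.} Take such a path $R$ with no interior vertex in $V(H)$. It has no edge between any $T_i$ and $F_i$, so it lies in one chain. Apart from those edges, a column is attached to the rest of the graph only at its ends. So, for each $j$, the path $R$ runs through a column of $C_j$ from one end to the other. In particular it has an edge inside every layer, and therefore no layer is mixed. Set $x_i=1$ if and only if $W$ meets $T_i$. The literal of every column traversed by $R$ is then true. $\Box$

Say that a vertex $v$ of a tree $W$ is \emph{deep} if at least three components of $W\setminus v$ contain a branch vertex of $W$.

\begin{lemma}\label{lem:no}
Suppose that $\varphi$ is not satisfiable, and let $W$ be an induced subgraph of $G_\varphi$ with no cycle of length $3$ or $4$. If $W$ is $2$-connected, then it has at most two branch vertices. If $W$ is a tree, then it has at most one deep vertex.
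\end{lemma}
\emph{Proof.} Let layer $i$ be mixed. Since $W$ has no $4$-cycle, one of $T_i,F_i$ contains exactly one vertex of $W$. Fix such a vertex and call it the \emph{centre} of the layer. Since $W$ has no triangle, every edge of $W$ inside the layer is incident with the centre. This has three consequences.
\begin{itemize}
\item[(a)] Every path of $W$ from above a mixed layer to below it contains the centre. Indeed, no vertex of the layer has neighbours both above and below, so the path has an edge inside the layer.
\item[(b)] Every path of $W$ between two distinct vertices of $H$ contains a centre, by Lemma~\ref{lem:path}.
\item[(c)] Every branch vertex of $W$ is a centre or a vertex of $H$. Indeed, the neighbourhood of a joint is the union of two cliques. A vertex of a layer that is not mixed has at most two neighbours in $W$. In a mixed layer, a vertex other than the centre is adjacent in $W$ only to the centre and to at most one joint.
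\end{itemize}

Suppose that $W$ is $2$-connected. By (a), no mixed layer has vertices of $W$ both above and below it. So there are at most two centres, and we are done by (c) unless $W$ contains a vertex of $H$. Such a vertex is above all layers, so in that case there is at most one centre. Deleting it leaves $W$ connected, so $W$ has only one vertex of $H$ by (b). Again there are at most two branch vertices.

Suppose that $W$ is a tree. If there is no centre, then $W$ has at most one branch vertex by (b) and (c). So let $c_1,\ldots,c_r$ be the centres, in the order of their layers. By (a) they lie in this order on a path of $W$. By (a), (b) and (c), the path from a vertex of $H$ to any other branch vertex contains $c_1$. Hence a vertex of $H$ is not deep. For $k>1$, every branch vertex other than $c_k$ lies in the component of $W\setminus c_k$ that contains $c_1$, or (if $k<r$) in the one that contains $c_r$. So only $c_1$ can be deep. $\Box$

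\begin{theorem}\label{thm:sub}
Suppose that $H$ has an induced subgraph $B$ that is either a $2$-connected graph of girth at least $5$ with at least three branch vertices, or a tree with at least two deep vertices. Then $\Pi_H$ is NP-complete.
\end{theorem}
\emph{Proof.} Every subdivision of $H$ contains an induced subdivision of $B$, and the hypothesis on $B$ is preserved by subdividing. So, by Lemmas~\ref{lem:yes} and~\ref{lem:no}, $G_\varphi$ contains an induced subdivision of $H$ if and only if $\varphi$ is satisfiable. $\Box$

The two central vertices of $T_{14}$ are deep, so Theorem~\ref{thm:tree} follows.

\medskip
\emph{Proof of Theorem~\ref{thm:girth}.} A $2$-connected graph that is not a cycle has at least two branch vertices. By Section~\ref{sec:theta} and Theorem~\ref{thm:sub}, we may therefore assume that $H$ consists of $d\ge4$ internally disjoint paths with the same ends. Here the degree argument of \cite{LLMT} applies. Let $J$ be a subcubic graph with terminals of degree $1$. Add a vertex $x$ joined to each of $s,s'$ by a path of length $|V(H)|$, a vertex $y$ adjacent to $t,t'$, and $d-2$ paths of length $|V(H)|$ from $x$ to $y$. Only $x$ and $y$ have degree more than $3$, and they have degree $d$. So an induced subdivision of $H$ must have $x,y$ as its branch vertices and use all edges at them. It exists if and only if $J$ is passable. $\Box$

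\section{Three-connected graphs}\label{sec:3conn}

We treat separately the graphs that are cubic and those that are not.

\begin{lemma}\label{lem:deg4}
If $H$ is $3$-connected and has a vertex $v$ of degree at least $4$, then $\Pi_H$ is NP-complete.
\end{lemma}
\emph{Proof.} Let $J$ be a subcubic graph with terminals of degree $1$. Delete two edges $vu,vu'$ of $H$ and insert a cable of $J$, with edges $vs$, $vs'$, $tu$, $t'u'$ at its terminals. Call this graph $G$. If $J$ is passable, then $G$ contains an induced subdivision of $H$, whichever way the two paths pair the terminals.

Suppose that $J$ is not passable and that $W$ is an induced subdivision of $H$ in $G$. The vertices of degree at least $4$ in $G$ are those of $H$, with the same degrees. So $W$ contains all edges at these vertices, and in particular at $v$. By Lemma~\ref{lem:cable}, after deleting at most one edge from $W\setminus v$, no path joins $\{s,s'\}$ to the other neighbours of $v$, of which there are at least two. But $H\setminus v$ is $2$-connected. So, after deleting at most one edge from $W\setminus v$, all neighbours of $v$ but at most one are in the same component. This is a contradiction. $\Box$

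\begin{lemma}\label{lem:cubic}
If $H$ is $3$-connected, cubic and has at least twelve vertices, then $\Pi_H$ is NP-complete.
\end{lemma}
\emph{Proof.} We use the graph $G_\varphi$ of Section~\ref{sec:girth}. In view of Lemma~\ref{lem:yes}, suppose that $\varphi$ is not satisfiable and that $W$ is an induced subdivision of $H$ in $G_\varphi$. We show that $W$ has at most eleven branch vertices, a contradiction. Note that $W$ contains no $K_4$, and that its triangles consist of branch vertices. Since $H$ is $3$-edge-connected, we have:
\begin{quote}
$(*)$ If at most two edges of $W$ leave a set $X\subseteq V(W)$, then $X$ contains all the branch vertices or none.
\end{quote}
Say that a branch vertex is \emph{attached} to a mixed layer if it lies in the layer, or is a joint with two neighbours of $W$ in the layer. Every branch vertex is attached to a mixed layer or belongs to a clique $Z_j$.

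\begin{claim}\label{clm:layer}
At most four edges of $W$ leave a mixed layer, and at most five branch vertices are attached to it.
\end{claim}
\emph{Proof.} Each of $T_i,F_i$ has at most three vertices of $W$, and each of these has at most one neighbour outside the layer. Suppose that one side has three. Then the other has at most two, since $W$ is connected and is not $K_{3,3}$, and these have no neighbour of $W$ outside the layer. So at most three edges leave and no joint is attached.

Otherwise the layer has at most four vertices of $W$, at most four leaving edges, and at most two attached joints. If six branch vertices are attached, then all four leaving edges go to the two joints. So at most two edges leave these six vertices, contrary to $(*)$. $\Box$

Suppose first that no layer is mixed. By Lemma~\ref{lem:path}, $W$ has at most one vertex of $H$. Being $2$-connected, it lies in one chain. Each clique $Z_j$ of this chain has at most three vertices of $W$, and each of these has at most one neighbour of $W$ outside $Z_j$. If three of the cliques contain branch vertices, then the middle one sends at most one edge in one of the two directions of the chain, contrary to $(*)$. So there are at most six branch vertices.

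Now suppose that some layer is mixed. By the claim, every mixed layer sends at most two edges upward or at most two edges downward. By $(*)$, it has no branch vertex above it or no branch vertex below it. Let $L$ be the last mixed layer with no branch vertex above it, if there is one. Let $L'$ be the next mixed layer (the first mixed layer if $L$ does not exist), if there is one. No branch vertex is below $L'$. If both $L$ and $L'$ exist, then every branch vertex is attached to one of them, so there are at most ten.

If only $L$ exists, let $M$ be the part of $W$ below $L$. If only $L'$ exists, let $M$ be the part of $W$ above $L'$. At most five branch vertices lie outside $M$, and at most four edges of $W$ leave $M$. No layer within $M$ is mixed, and $M$ contains at most one end of each column. So every cycle of $M$ is a triangle inside a clique $Z_j$. These triangles are disjoint since $W$ is subcubic. Contracting them turns $M$ into a forest in which every vertex has degree $2$ or $3$, if we count the leaving edges. A component with $b$ vertices of degree $3$ has $b+2$ leaving edges. So the forest has at most two such vertices, and $M$ contains at most six branch vertices of $W$. The total is at most eleven. $\Box$

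A cubic graph has an even number of vertices. So Theorem~\ref{thm:3conn} follows from Lemmas~\ref{lem:deg4} and~\ref{lem:cubic} and Theorem~\ref{thm:nonplanar}.

\section{Conclusion}

The table gives the complexity of $\Pi_H$ for the graphs $H$ studied here. P stands for polynomial, NPC for NP-complete, and a question mark for a case that we leave open. There are nine $3$-connected planar cubic graphs with at most ten vertices. One is $K_4$, and the eight others, which include the triangular prism and the cube, make up the last line.

\begin{center}
\begin{tabular}{l|c|l}
Graph $H$ & $\Pi_H$ & Reference\\ \hline
\rule{0ex}{3ex}Non-planar & NPC & Theorem~\ref{thm:nonplanar}\\
Cycle or theta, girth $\ge5$ & P & Section~\ref{sec:theta}, \cite{CS}\\
Any other $2$-connected graph of girth $\ge5$ & NPC & Theorem~\ref{thm:girth}\\
Tree with two deep vertices & NPC & Theorem~\ref{thm:sub}\\
$3$-connected, not cubic & NPC & Lemma~\ref{lem:deg4}\\
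$3$-connected, cubic, at least $12$ vertices & NPC & Lemma~\ref{lem:cubic}\\
$K_4$ & P & \cite{Le}\\
$3$-connected, cubic, planar, $6$ to $10$ vertices & ? & \\ \hline
\end{tabular}
\end{center}

\end{document}
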